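\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Ss}{\mathcal{S}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\sgn}{\operatorname{sgn}}

\newtheorem{defin}{Definition}

\begin{document}

\title{A short proof of the Julia--Carath\'eodory theorem for
$\rho$-nonexpansive semigroups in the Hilbert ball}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the Julia--Carath\'eodory
theorem of Elin, Reich and Shoikhet for generators of
$\rho$-nonexpansive semigroups. It uses neither the theory of
hyperbolically monotone mappings nor the Riesz--Herglotz formula, and
it requires no continuity of the generator.
\end{abstract}

Throughout, $\HH$ is a complex Hilbert space whose inner product is
linear in the first variable, $\B$ is its open unit ball, and $\Delta$
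is the open unit disk in $\C$. The ball carries the hyperbolic metric
\[
\rho(x,y)=\tanh^{-1}\sqrt{1-\sigma(x,y)},\qquad
\sigma(x,y)=\frac{(1-\|x\|^2)(1-\|y\|^2)}{|1-\langle x,y\rangle|^2}\,,
\]
which induces the norm topology (see \cite{GR}). A mapping
$F:\B\to\B$ is $\rho$-nonexpansive if it does not increase $\rho$ or,
equivalently, if
\begin{equation}\label{nonexp}
\sigma(F(x),F(y))\ge\sigma(x,y),\qquad x,y\in\B.
\end{equation}
Every holomorphic self-mapping of $\B$ has this property.

\begin{defin}
Mappings $F_t:\B\to\B$, $t\ge0$, form a semigroup $\Ss$ if
$F_{t+s}=F_t\circ F_s$ for $t,s\ge0$, and $F_t(x)\to x$ in norm as
$t\to0^+$ for every $x\in\B$. (These conditions force $F_0(x)=x$.)
\end{defin}

\begin{defin}
We call $f:\B\to\HH$ the generator of $\Ss$ if, for every $x\in\B$,
\begin{equation}\label{gen}
F_t(x)=x-tf(x)+o(t)\quad\mbox{in norm as }t\to0^+.
\end{equation}
\end{defin}

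The Julia--Carath\'eodory theorem has a counterpart for semigroups, in
which the derivative of the generator at a boundary point controls how
the semigroup moves horocycles. In the disk it goes back to Elin and
Shoikhet \cite{ES} for the Denjoy--Wolff point, and to Contreras,
D\'{\i}az-Madrigal and Pommerenke \cite{CDP} in general:

\vspace{2mm}

$\blacklozenge$ {\sl If $f$ generates a semigroup of holomorphic
self-mappings of $\Delta$ and $f(z)/(z-\tau)$ has a finite angular
limit $\beta$ at $\tau\in\partial\Delta$, then $\beta$ is real and
\[
\frac{|F_t(z)-\tau|^2}{1-|F_t(z)|^2}\le
e^{-\beta t}\,\frac{|z-\tau|^2}{1-|z|^2}\,,\qquad z\in\Delta,\ t\ge0.
\]}

Elin, Reich and Shoikhet \cite{ERS} extended this to
$\rho$-nonexpansive semigroups on $\B$. Their theorem is an ingredient
of the later Julia--Wolff--Carath\'eodory theorems for holomorphic
generators in \cite{BS,AR}; for strongly convex domains, see
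\cite{BCD}. Its proof rests on the following two results on hyperbolic
monotonicity (see \cite{RS}, and also \cite{KR}):

\vspace{2mm}

$\blacklozenge$ {\sl If the generator $f$ of a $\rho$-nonexpansive
semigroup is uniformly continuous on every $\rho$-ball, then it is
$\rho$-monotone: $\rho(x+sf(x),y+sf(y))\ge\rho(x,y)$ whenever $s\ge0$
and all four points lie in $\B$.}

\vspace{2mm}

$\blacklozenge$ {\sl $\rho$-monotonicity is equivalent to the two-point
inequality (\ref{two}) below.}

\vspace{2mm}

For holomorphic $f$, the proof in \cite{ERS} goes on to apply the
Riesz--Herglotz formula and to analyze the atom of the representing
measure.

We use none of these three results. The two-point inequality is read
off from (\ref{nonexp}) by one differentiation, which is why uniform
continuity can be dropped. In the holomorphic case, Harnack's
inequality for the reciprocal of an auxiliary function replaces the
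measure theory.

For $\tau\in\partial\B$ and $x\in\B$ we write, as in \cite{ERS},
\[
d_\tau(x)=\frac{|1-\langle x,\tau\rangle|^2}{1-\|x\|^2}\,,\qquad
x^*=\frac{x}{1-\|x\|^2}-\frac{\tau}{1-\langle\tau,x\rangle}\,.
\]

\vspace{2mm}

\noindent\textbf{Theorem.} {\it Let $f$ be the generator of a semigroup
$\Ss=\{F_t\}_{t\ge0}$ of $\rho$-nonexpansive self-mappings of $\B$, and
let $\tau\in\partial\B$ be such that $f(r\tau)\to0$ weakly as
$r\to1^-$. Put
\[
q(r)=\frac{\langle f(r\tau),\tau\rangle}{r-1}\,,\qquad
\beta=\inf_{x\in\B}2\Re\langle f(x),x^*\rangle\in[-\infty,\infty).
\]
Then each of the following conditions implies the other three:

\vspace{1mm}

\noindent(I) \ $\limsup\limits_{r\to1^-}\Re q(r)>-\infty$;

\vspace{1mm}

\noindent(II) \ the limit $\alpha=\lim\limits_{r\to1^-}\Re q(r)$ exists
and is finite;

\vspace{1mm}

\noindent(III) \ $\beta>-\infty$;

\vspace{1mm}

\noindent(IV) \ for some real $\gamma$,
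\begin{equation}\label{julia}
d_\tau(F_t(x))\le e^{-\gamma t}d_\tau(x),\qquad x\in\B,\ t\ge0.
\end{equation}
When these conditions hold,

(a) $\alpha=\beta$, and this is the largest $\gamma$ allowed in
(\ref{julia});

(b) if $f$ is holomorphic, then $q(r)$ itself tends to the real number
$\beta$ as $r\to1^-$.}

\vspace{2mm}

This contains the theorem of \cite{ERS}, which assumes in addition that
$f$ is uniformly continuous on every $\rho$-ball and that
$f(r\tau)\to0$ in norm.

Several ideas in the proof are borrowed. From \cite{ERS} come the
choice $y=r\tau$ in the two-point inequality, the differentiation of
$d_\tau$ along orbits and, up to constants, the function $P$ of Step~3.
That inequality is due to Reich and Shoikhet \cite{RS}; for holomorphic
generators it appears in \cite{BCD} as a sign condition on the
derivative of the Kobayashi distance, which is how we view it. The
estimate in Step~3 is a form of the Schwarz lemma for a half-plane, a
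classical tool for angular derivatives.

Besides the chain rule, we need two textbook facts:

\vspace{2mm}

$\blacklozenge$ {\sl A continuous real function on $[0,\infty)$ with a
nonpositive right derivative at every point is nonincreasing.}

\vspace{2mm}

$\blacklozenge$ {\sl (Harnack's inequality.) If $h$ is positive and
harmonic in $\Delta$, then $h(r)\ge\frac12h(0)(1-r)$ for $0\le r<1$.}

\vspace{2mm}

\noindent{\bf Proof of Theorem.} For $x\in\B$ and $\|y\|\le1$, set
\[
L(x,y)=2\Re\left(\frac{\langle f(x),x\rangle}{1-\|x\|^2}
-\frac{\langle f(x),y\rangle}{1-\langle x,y\rangle}\right).
\]
This is continuous in $y$, and $\beta=\inf_xL(x,\tau)$. For
$\lambda\in\Delta$ we have
$\frac{\bar\lambda}{1-|\lambda|^2}-\frac1{1-\lambda}
=-\frac{d_\tau(\lambda\tau)}{(1-\lambda)^2}$, and so
\begin{equation}\label{slice}
L(\lambda\tau,\tau)=-2\,d_\tau(\lambda\tau)\,
\Re\frac{\langle f(\lambda\tau),\tau\rangle}{(1-\lambda)^2}\,.
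\end{equation}

\noindent{\bf Step 1.} {\it $\Re q(r)\to\beta$ as $r\to1^-$, whether or
not $\beta$ is finite.}

Let $x,y\in\B$. By (\ref{nonexp}), the function
$t\mapsto\log\sigma(F_t(x),F_t(y))$ is smallest at $t=0$. By
(\ref{gen}) and the chain rule, its right derivative there is
$L(x,y)+L(y,x)$. Hence
\begin{equation}\label{two}
L(x,y)+L(y,x)\ge0.
\end{equation}
For $y=r\tau$ this reads
\[
\frac{2r}{1+r}\Re q(r)\le L(x,r\tau)
-2\Re\frac{\langle f(r\tau),x\rangle}{1-r\langle\tau,x\rangle}\,.
\]
The last numerator tends to $0$, while its denominator has modulus at
least $1-\|x\|$. Thus $\limsup\Re q(r)\le L(x,\tau)$ for every $x$,
that is, $\limsup\Re q(r)\le\beta$. On the other hand, (\ref{slice})
gives $\Re q(r)=\frac{1+r}2L(r\tau,\tau)\ge\frac{1+r}2\beta$, and the
claim follows.

\vspace{2mm}

\noindent{\bf Step 2.} {\it Inequality (\ref{julia}) holds if and only
if $\gamma\le\beta$.}

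For $x\in\B$, put $u(t)=\gamma t+\log d_\tau(F_t(x))$. This function is
continuous, because $\rho(F_{t+s}(x),F_t(x))\le\rho(F_s(x),x)\to0$ as
$s\to0^+$, uniformly in $t$. By (\ref{gen}) at the point $F_t(x)$, its
right derivative at $t$ is $\gamma-L(F_t(x),\tau)$. If
$\gamma\le\beta$, then $u$ is therefore nonincreasing, which gives
(\ref{julia}). Conversely, (\ref{julia}) says that $u(t)\le u(0)$, so
$\gamma-L(x,\tau)\le0$ for every $x$.

\vspace{1mm}

By Steps 1 and 2, each of (I)--(IV) says that $\beta>-\infty$, and (a)
holds.

\vspace{2mm}

\noindent{\bf Step 3.} {\it Proof of (b).}

Let $f$ be holomorphic and $\beta$ finite. Since
$\Re\frac{1+\lambda}{1-\lambda}=1/d_\tau(\lambda\tau)$, formula
(\ref{slice}) shows that the holomorphic function
\[
P(\lambda)=1-\frac{2\langle f(\lambda\tau),\tau\rangle}{(1-\lambda)^2}
-\beta\,\frac{1+\lambda}{1-\lambda}\,,\qquad\lambda\in\Delta,
\]
satisfies
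$\Re P(\lambda)=1+(L(\lambda\tau,\tau)-\beta)/d_\tau(\lambda\tau)\ge1$.
So $\Re(1/P)=\Re P/|P|^2$ is positive and harmonic, and by Harnack's
inequality it is at least $c(1-r)$ at the point $r$, for some constant
$c>0$. In other words,
\[
c\,|z(r)|^2\le\Re z(r),\quad\mbox{where}\quad
z(r)=(1-r)P(r)=2q(r)-(1+r)\beta+1-r.
\]
Step 1 gives $\Re z(r)\to0$. Hence $z(r)\to0$, that is, $q(r)\to\beta$.
\hfill$\square$

\vspace{2mm}

The following example, which plays no part in the proof, shows that
discontinuous generators do occur and that holomorphy cannot be omitted
from (b).

\vspace{2mm}

\noindent{\bf Example.} Take $\B=\Delta$ and $\tau=1$. Introduce
coordinates $R>0$, $|\theta|<\pi/2$ by
\[
w=\frac{1+z}{1-z}=i+Re^{i\theta},
\]
and put $v=\tanh^{-1}(\sin\theta)$. The line element
$ds=|dw|/(2\Re w)$ of $\rho$ satisfies
$4\,ds^2=dv^2+\cosh^2v\,(dR/R)^2$. Let $F_t$ keep $R$ fixed and replace
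$v$ by $(\sgn v)\max(|v|-t,0)$. These mappings form a semigroup. They
do not increase the length of any curve, so they are
$\rho$-nonexpansive. At $t=0^+$ we have
$d\theta/dt=-(\sgn\theta)\cos\theta$, and therefore
\[
f(z)=-\frac{(1-z)^2}2\,\frac{dw}{dt}
=\frac{(1-z)^2}2\,(1+iw)(\sgn\theta)\cos\theta .
\]
This generator jumps across the geodesic $\theta=0$. For $z=r\to1^-$ we
have $\theta\to0^-$ and $(1-r)w\to2$, so $f(r)\to0$ and $q(r)\to i$.
Thus the Theorem applies with $\alpha=\beta=0$, but the limit of $q(r)$
is not real.

\end{document}
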